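\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{{\mathcal X}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\s}{\mathfrak s}
\newcommand{\rr}{\mathfrak r}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}}

\begin{document}

\title[Dense images of word maps]{Dense images of word maps in non-semisimple Lie groups}
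\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borel proved that every nontrivial word map on a semisimple algebraic group is dominant. We extend his theorem, in characteristic zero, to every connected linear algebraic group in which the simple Levi factors of rank at least $16$ have no common nonzero fixed vector in the Lie algebra of the radical. The bound depends neither on the word nor on the radical. This settles the dominance problem of Gordeev, Kunyavski\u{\i} and Plotkin for firm perfect groups, apart from finitely many types of simple factors. For a connected Lie group satisfying the same condition, we show that a word map has dense image if and only if it has dense image modulo the radical. We also obtain free affine actions of free groups with linear part in a prescribed representation.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the free group on $x_1,\ldots,x_d$ and let $w\in F$ be nontrivial. For any group $G$, substitution defines the word map $w:G^d\to G$, whose image we denote by $w(G)$. The simplest examples are the power maps $P_k(x)=x^k$. For these, and for the exponential map, the density of the image in a connected Lie group is well understood (see \cite{HM,BM,MS}). Bhaumik and Mandal showed that $P_k(G)$ is dense precisely when $P_k$ is surjective on all Cartan subgroups, and that this happens precisely when $P_k(G/R)$ is dense, where $R$ is the radical \cite[Theorem 1.1 and Proposition 3.3]{BM}.

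The structure of Cartan subgroups explains why the radical does not matter here. By a theorem of Mandal and Shah \cite[Theorem 1.1]{MS}, which refines one of W\"ustner, they are the products $C=C_SC'$, where $C_S$ is a Cartan subgroup of a Levi subgroup $S$ and $C'$ is a Cartan subgroup of the connected group $Z_R(C_S)$. The factor $C'$ is connected and nilpotent, so roots can be extracted in it. For general words this argument is not available, since $w$ may be a law in $C$. This leads to two questions. (Q1): When is the density of $w(G)$ decided by that of $w(G/R)$? (Q2): On which connected algebraic groups is every nontrivial word map dominant?

The basic result on (Q2) is due to Borel \cite{Bo}: all semisimple groups have this property. A group with this property must be perfect, and Gordeev, Kunyavski\u{\i} and Plotkin raised the problem of extending Borel's theorem to perfect groups \cite[\S\,2]{GKP1} (see also \cite{GKP2}). Some restriction is needed, because of large central extensions (see Remark \ref{central}). They call a perfect group {\it firm} if $S$ fixes no nonzero vector in the Lie algebra of $R$; for example, every perfect group with abelian radical is firm. For firm groups they proved dominance when $w\notin[F,F]$, when $w=[x_1,x_2]$, and when $w$ is a product of two nontrivial words in disjoint variables. For arbitrary words they proved it only when a maximal torus of $S$ fixes no nonzero vector, that is, when the factor $C'$ above is trivial. In that case the conjugates of $S$ are already dense in $G$. Related results and questions on free subgroups of perfect groups can be found in \cite[\S\,7]{BGL}.

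Here we treat arbitrary words without any restriction on $C'$. Let $S$ be a connected semisimple algebraic group over an algebraically closed field of characteristic zero, with Lie algebra $\s$. We call a finite dimensional $S$-module {\it admissible} if it has no nonzero vector which is annihilated by all the simple ideals of $\s$ of rank at least $16$. For a real module of a connected semisimple Lie group, we apply this definition after complexifying the module and the Lie algebra. We say that a group has {\it admissible radical} if the Lie algebra of its radical is an admissible module for a Levi subgroup.

\begin{theorem}\label{dominance}
Let $G$ be a connected linear algebraic group with admissible radical, over an algebraically closed field of characteristic zero. Then $w:G^d\to G$ is dominant for every nontrivial $w\in F$. In particular, this holds for every firm perfect group whose simple Levi factors have rank at least $16$.
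\end{theorem}

\begin{cor}\label{affine}
For $G$ and $w$ as in Theorem \ref{dominance}, we have $G=w(G)w(G)$. Moreover, if all simple factors of a semisimple group $S$ have rank at least $16$, $V$ is any $S$-module and $w\in[F,F]$ is nontrivial, then $w$ is dominant on $S\ltimes V$ if and only if $V^S=0$.
\end{cor}

For firm groups it was known that four factors $w(G)$ suffice \cite[\S\,2.1]{GKP1}. The next theorem addresses (Q1), and it extends \cite[Proposition 3.3]{BM} from powers to all words for groups with admissible radical.

\begin{theorem}\label{dense}
Let $G$ be a connected Lie group with admissible radical $R$, let $\pi:G\to G/R$ be the projection and let $w\in F$ be nontrivial. Then
$$w(Rg_1,\ldots,Rg_d)=R\,w(g_1,\ldots,g_d)$$
for all $(g_1,\ldots,g_d)$ in a dense open subset of $G^d$ of full measure, and $\ol{w(G)}=\pi^{-1}(\ol{w(G/R)})$. In particular, $w(G)$ is dense in $G$ if and only if $w(G/R)$ is dense in $G/R$.
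\end{theorem}

The last condition always holds when $G/R$ is a complex group, by Borel's theorem. It can fail for real groups, even for compact ones \cite{Th}.

Both theorems come from the following statement, which is our main result. A homomorphism $\rho:F\to S$ turns an $S$-module $V$ into an $F$-module $V_\rho$. We denote its space of $1$-cocycles by $Z^1(F,V_\rho)$.

\begin{theorem}\label{cocycle}
Let $S$ be a connected semisimple complex algebraic group, let $V$ be an admissible $S$-module and let $w\in F$ be nontrivial. Then the map
$$Z^1(F,V_\rho)\to V,\qquad u\mapsto u(w),$$
is surjective for all $\rho$ in a nonempty Zariski open subset of $\Hom(F,S)$.
\end{theorem}

For the adjoint module this is the infinitesimal form of Borel's theorem. In general, the class of $u(w)$ in $V/(w-1)V$ is the invariant introduced by Margulis \cite{Ma} in the study of affine actions. Smilga \cite{Sm} used it to construct proper affine actions of free groups, under a condition which requires the longest element of the Weyl group to move a vector of weight zero. For free actions we need no such condition.

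\begin{cor}\label{free}
Let $S$ be a connected semisimple Lie group and let $V$ be an admissible real $S$-module whose complexification has the weight zero. Then almost every $d$-tuple in $S\ltimes V$ generates a free group of rank $d$ which acts freely on $V$.
\end{cor}

We do not know whether the bound on the rank can be removed (see Remark \ref{small}).

We prove Theorem \ref{cocycle} first for $\SL_{16}$, by degenerating $\rho$ into a product of copies of $\SL_2$ in which the eigenvalues of $w$ collide. A comparison of the real forms $\SU(2)$ and $\SL_2(\R)$ shows that any obstruction tends to a spherical vector. This use of quaternions is inspired by the division algebra argument of \cite{DS,Bo}. We then show that an obstruction would give an algebraic function which satisfies the functional equation of the logarithm.

In \S\,2, we set up the notation and prove some lemmas on cocycles, deformations and spherical vectors. In \S\,3, we study homomorphisms into products of copies of $\SL_2$. Theorem \ref{cocycle} is proved in \S\,4, and the remaining results are deduced from it in \S\,5.

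\section{Notations and preliminaries}

In \S\S\,2--4 the ground field is $\C$. Modules are finite dimensional, and modules for algebraic groups are rational. We identify $\Hom(F,S)$ with $S^d$, and we often omit $\rho$ from the notation for the action of $F$. A property holds for {\it generic} points of an irreducible variety if it holds on a nonempty Zariski open subset. We write $\Sym^k$ for the $\SL_2$-module $\Sym^k(\C^2)$.

\begin{theorem}\label{borel} {\rm \cite{Bo}}
If $S$ is a connected semisimple algebraic group and $w\in F$ is nontrivial, then $w:S^d\to S$ is dominant.
\end{theorem}

Let $w=y_1\cdots y_\ell$ be a reduced word. For a generator $x$, let $I_x$ be the set of $j$ such that $y_j=x^{\eps_j}$ with $\eps_j=\pm1$. Put $s_j=y_{j+1}\cdots y_\ell$ if $\eps_j=1$, and $s_j=y_j\cdots y_\ell$ if $\eps_j=-1$. For an $F$-module $V$, define
$$D_xv=\sum_{j\in I_x}\eps_js_jv,\qquad D=(D_x)_x:V\to V^d.$$
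The $D_x$ are the right-handed Fox derivatives of $w$ \cite{Fo}. The map $D$ commutes with homomorphisms of $F$-modules. We write $D_\rho$ to indicate its dependence on $\rho$. If $D_\rho$ is injective on an $S$-module for one $\rho$, then it is injective for generic $\rho$.

A cocycle is a map $u:F\to V$ with $u(gh)=u(g)+gu(h)$. Its values on the generators can be prescribed arbitrarily. {\it Whenever $\rho$ varies, we let a cocycle vary by keeping these values fixed.}

\begin{lem}\label{dual}
Let $V$ be an $F$-module. Then the following hold:
\begin{enumerate}
\item Every vector in $\ker D$ is fixed by $w$.
\item A functional $\xi\in V^*$ vanishes on $u(w)$ for all $u\in Z^1(F,V)$ if and only if $D\xi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The telescoping identity $w-1=\sum_x(x-1)D_x$ gives (1). The cocycle rule gives $u(w)=\sum_x\sum_{j\in I_x}\eps_jws_j^{-1}x^{-1}u(x)$, and hence $\xi(u(w))=\sum_x(xD_xw^{-1}\xi)(u(x))$. This vanishes for all $u$ if and only if $D(w^{-1}\xi)=0$. By (1), the latter is equivalent to $D\xi=0$.
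\end{proof}

\begin{lem}\label{curve}
Let $A(z)$ be a holomorphic family of linear maps with $\dim\ker A(z)\ge m$ for all $z\in\C$ near $0$. Then there are $m$ holomorphic solutions of $A(z)\phi(z)=0$ near $0$ whose values at $0$ are linearly independent.
\end{lem}

This follows from the Smith normal form over the ring of convergent power series.

\smallskip
Now let $V=V'\otimes U$, where $V'$ is an $S$-module and $U$ is a fixed $F$-module. The group $S$ and its Lie algebra $\s$ act on the first factor, and $F$ acts on both. A holomorphic curve $\rho_z$ through $\rho=\rho_0$ has the tangent cocycle $u(g)=\frac{d}{dz}|_{0}\,\rho_z(g)\rho(g)^{-1}\in\s$. Every cocycle arises in this way, from $\rho_z(x)=\exp(zu(x))\rho(x)$. If $\phi(z)$ is holomorphic and $D_{\rho_z}\phi(z)=0$, then
\begin{equation}\label{first}
D_\rho\phi'(0)+B(u,\phi(0))=0,\quad\mbox{where}\quad
B(u,\phi)=\Big(\sum_{j\in I_x}\eps_j\,u(s_j)\,s_j\phi\Big)_x.
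\end{equation}

Suppose that $S=\SL_N$. We call $\rho$ {\it regular} if $\rho(w)$ has $N$ distinct eigenvalues. The centralizer $T_\rho$ of $\rho(w)$ is then a Cartan subgroup, and we put
$$K(\rho)=V^{T_\rho}\cap\ker D_\rho.$$
The traceless parts of $\rho(w),\ldots,\rho(w)^{N-1}$ span the Lie algebra of $T_\rho$. Hence $K(\rho)$ is defined by linear equations whose coefficients are regular functions of $\rho$, and its dimension is upper semicontinuous.

By a {\it block diagonal} $\rho$ we mean a direct sum of homomorphisms $\rho_i:F\to\SL_{n_i}$ with $\sum n_i=N$. For $i\ne k$, let $M_{ik}=\Hom(\C^{n_k},\C^{n_i})\subset\fsl_N$. If $\rho$ is also regular, then $w-1$ is invertible on $M_{ik}$. Given a cocycle $u_{ik}:F\to M_{ik}$, we consider the following linear equation for $\phi\in V$:
\begin{equation}\label{E}
D(Y_{ik}\phi)=B(u_{ik},\phi),\quad\mbox{where}\quad Y_{ik}=(w-1)^{-1}u_{ik}(w)\in M_{ik}.
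\end{equation}

\begin{lem}\label{deform}
With the notation as above, the following hold:
\begin{enumerate}
\item If $D_\rho$ is injective on $V$ for no $\rho$, then $K(\rho)\ne0$ for all regular $\rho$.
\item Let $\rho_z$ be a holomorphic curve through a regular block diagonal $\rho$, and let $u_{ik}$ be the blocks of its tangent cocycle. If $\phi(z)\in K(\rho_z)$ is holomorphic, then $\phi(0)$ satisfies \eqref{E} for all $i\ne k$.
\item Suppose that $\dim K\ge m$ at all regular points. Then for every regular block diagonal $\rho$ and any cocycles $u_{ik}$, the common solutions in $K(\rho)$ of the equations \eqref{E} form a space of dimension at least $m$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1):$ By Theorem \ref{borel}, for generic $\rho$ no nonzero weight of $V'$ takes at $\rho(w)$ a value which is inverse to an eigenvalue of $w$ on $U$. Then $\ker D_\rho\subset V^w\subset V^{T_\rho}$, so $K(\rho)\ne0$. Now use semicontinuity.

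\smallskip\noindent
$(2):$ Let $T=T_\rho$ and $\phi=\phi(0)$. There is a holomorphic curve $g(z)=1+zY+\cdots$ in $S$ with $g(z)\rho_z(w)g(z)^{-1}\in T$. Differentiating, we see that $u(w)-(w-1)Y$ is in the Lie algebra of $T$, so the off-diagonal blocks of $Y$ are the $Y_{ik}$. Also $g(z)\phi(z)\in V^T$, so $\phi'(0)+Y\phi\in V^T$. By \eqref{first},
$$D(Y\phi)-B(u,\phi)\in D(V^T).$$
The torus $Z\subset T$ of block scalar matrices (more precisely, the identity component of that group) commutes with $D$ and fixes $V^T$. It acts on the $M_{ik}$ by distinct nontrivial characters. Taking the component for the character of $M_{ik}$, we get \eqref{E}.

\smallskip\noindent
$(3):$ Apply Lemma \ref{curve} and (2) to a curve with tangent $\sum u_{ik}$.
\end{proof}

Next we recall some facts about spherical vectors. Let $e_1^\pm,\ldots,e_r^\pm$ be a basis of $\C^{2r}$, taken to be orthonormal. Let $L_r\subset\SL_{2r}$ be the subgroup which preserves both the span of the $e_i^+$ and the span of the $e_i^-$. For $s<r$, we embed $\SL_{2s}$ using the first $s$ pairs. By the Cartan--Helgason theorem \cite[Ch.\ V, \S\,4]{He}, the irreducible modules with a nonzero $L_r$-fixed vector are the modules $V_\lambda$ of highest weight $(\lambda_1,\ldots,\lambda_r,-\lambda_r,\ldots,-\lambda_1)$, where $\lambda$ is a partition. The fixed vector is unique up to a scalar, and $V_{(1)}=\fsl_{2r}$.

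Let $\phi\in V_\lambda$ be an $L_r$-fixed unit vector for an $\SU(2r)$-invariant inner product. Let $a$ be the rotation by angles $\vartheta_i$ in the planes spanned by $e_i^\pm$, and put $z_i=\cos2\vartheta_i$. The Berezin--Karpelevich formula \cite{BK,Ho} states that $\Phi_\lambda(z_1,\ldots,z_r):=\langle a\phi,\phi\rangle$ is a nonzero constant multiple of
\begin{equation}\label{BK}
\det\big(P_{\lambda_k+r-k}(z_i)\big)_{i,k}\Big/\prod_{i<k}(z_i-z_k),
\end{equation}
where the $P_m$ now denote the Legendre polynomials, with $P_m(1)=1$. The next lemma is a consequence of the known two-step branching rule for these functions (see \cite{OO}). We include the computation.

\begin{lem}\label{spherical}
Let $V$ be a nontrivial irreducible $\SL_{16}$-module and let $\phi\in V$ be a nonzero $L_8$-fixed vector. Then $\phi$ has a nonzero component in the $\fsl_8$-isotypic part of the $\SL_8$-module $V$.
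\end{lem}

\begin{proof}
Let $\phi\in V_\lambda$ be an $L_r$-fixed unit vector, with $\lambda\ne0$. Each nonzero isotypic component $\phi_\mu$ of $\phi$ under $\SL_{2r-2}$ is the $L_{r-1}$-fixed vector in a copy of some $V_\mu$, and $\Phi_\lambda(z_1,\ldots,z_{r-1},1)=\sum_\mu\|\phi_\mu\|^2\Phi_\mu$. The functions $\Phi_\mu$ are linearly independent.

In \eqref{BK}, put $z_r=1$, subtract from each column the next one, and use the Christoffel--Darboux identity
$$\frac{P_{m+1}(z)-P_m(z)}{z-1}=\frac1{m+1}\sum_{l=0}^m(2l+1)P_l(z)=:Q_m(z).$$
We get the sum of the expressions $\det(Q_{\nu_k+r-1-k}(z_i))/\prod_{i<k<r}(z_i-z_k)$ over all $\nu$ with $\lambda_{k+1}\le\nu_k\le\lambda_k$ for $k<r$. Subtract adjacent columns again, after multiplying $Q_m$ by $m+1$. Each of these expressions becomes a combination, with positive coefficients, of the functions \eqref{BK} in $r-1$ variables for all $\mu$ with $\nu_{k+1}\le\mu_k\le\nu_k$. Here partitions are extended by zeros. No cancellation occurs. Taking $\nu_k=\max(\lambda_{k+1},\delta_{k1})$, we conclude that $\phi_\mu\ne0$ for $\mu_k=\max(\lambda_{k+2},\delta_{k1})$.

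Applying this for $r=8,7,6,5$ in turn, we arrive at the partition $(1)$. Thus some $\SL_8$-equivariant map $V\to\fsl_8$ does not vanish on $\phi$.
\end{proof}

\section{Homomorphisms into products of copies of $\SL_2$}

In this section and the next, unless stated otherwise, {\it $d=2$ and $w$ is a nontrivial cyclically reduced word in $[F,F]$}. Then $D$ vanishes on trivial modules. Let $\X=\Hom(F,\SL_2)$.

Let $(\rho_1,\ldots,\rho_r)\in\X^r$ with $\tr\rho_i(w)\ne\pm2$ for all $i$. Choose an eigenvalue $t_i$ of $\rho_i(w)$ and eigenvectors $e_i^\pm$ for $t_i^{\pm1}$. The element
$$h_i=\big(\rho_i(w)-\rho_i(w)^{-1}\big)/(t_i-t_i^{-1})$$
of the $i$-th copy of $\fsl_2$ satisfies $h_ie_i^\pm=\pm e_i^\pm$. Define $n\in\SL_2^r$ by $ne_i^+=e_i^-$ and $ne_i^-=-e_i^+$. For an $\SL_2^r$-module $U$, put
$$U^-=\{v\in U\mid h_1v=\cdots=h_rv=0,\ nv=-v\}.$$
We call an irreducible module {\it odd} if it is $\bigotimes_i\Sym^{2m_i}$ with $\sum m_i$ odd. For irreducible $U$, the space $U^-$ is the line of weight zero if $U$ is odd, and it is $0$ otherwise. For $i\ne k$, let $U_{ik}$ be the sum of the two weight spaces on which $(h_i,h_k)$ acts by $(1,-1)$ or by $(-1,1)$ and the other $h_l$ act by zero. When the traces of the $\rho_i(w)$ are equal, we always take $t_1=\cdots=t_r$. Then $U^-$ and $U_{ik}$ do not depend on the choices made.

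The first lemma is a form of the positivity which underlies the constructions in \cite{Ma,Sm}.

\begin{lem}\label{odd}
Let $U$ be an $\SL_2$-module. Then $D$ is injective on $U^-$ for generic $\rho\in\X$.
\end{lem}

\begin{proof}
We may assume that $U=\Sym^{2m}$ with $m$ odd, and it is enough to find one $\rho$. Choose pairwise independent vectors $f_y\in\C^2$ for the four letters $y=x_1^{\pm1},x_2^{\pm1}$. For large $c>0$, let $\rho_c(y)$ have eigenvalue $c$ on $f_y$ and $c^{-1}$ on $f_{y^{-1}}$. If $g$ is a cyclically reduced word of length $\ell$ with first letter $y$ and last letter $y'$, then $c^{-\ell}\rho_c(g)$ tends, as $c\to\infty$, to a matrix of rank one with image $\C f_y$ and kernel $\C f_{y'^{-1}}$. These two lines are distinct. Hence they are the limits of the eigenlines $\C e^+$ and $\C e^-$ of $\rho_c(g)$ for the larger and the smaller eigenvalue. Put $v(g)=e^+e^-/\det(e^+,e^-)\in\Sym^2$.

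The vector $v(w)^m$ spans $U^-$. As $m$ is odd,
$$D_x\big(v(w)^m\big)=\sum_{j\in I_x}\big(\eps_j\,v(s_jws_j^{-1})\big)^m.$$
The cyclic permutation $s_jws_j^{-1}$ of $w$ ends with $x$ if $\eps_j=1$, and it begins with $x^{-1}$ if $\eps_j=-1$. In both cases there is a letter $y\ne x^{-1}$ and a scalar $\gamma_j$ such that
$$\eps_j\,v(s_jws_j^{-1})\longrightarrow\frac{f_yf_{x^{-1}}}{\det(f_y,f_{x^{-1}})}
=\frac{(f_x+\gamma_jf_{x^{-1}})f_{x^{-1}}}{\det(f_x,f_{x^{-1}})}.$$
So the coefficient of $f_x^mf_{x^{-1}}^m$ in $D_x(v(w)^m)$ tends to $|I_x|\det(f_x,f_{x^{-1}})^{-m}$, which is nonzero.
\end{proof}

\begin{lem}\label{wall}
For each $r\ge2$ there is a smooth irreducible locally closed subvariety $W_r\subset\X^r$ with the following properties:
\begin{enumerate}
\item For $(\rho_i)\in W_r$, the numbers $\tr\rho_i(w)$ are equal and different from $\pm2$, and the function $\rho\mapsto\tr\rho(w)$ is a submersion at each $\rho_i$.
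\item $(\rho,\ldots,\rho)\in W_r$ for generic $\rho\in\X$.
\item For each $i$, the points of $W_r$ with $\rho_i(F)\subset\SU(2)$ and $\rho_l(F)\subset\SL_2(\R)$ for all $l\ne i$ are Zariski dense in $W_r$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following classical facts, for which we refer to \cite[\S\,2]{Go}. The traces $(a,b,c)$ of $x_1,x_2,x_1x_2$ define a surjection $\X\to\C^3$, and $\tr\rho(w)=Q(a,b,c)$ for some $Q\in\Z[a,b,c]$. The reducible representations are those on which the irreducible polynomial $\kappa=a^2+b^2+c^2-abc-4$ vanishes. The fibres over $\kappa\ne0$ are single conjugacy classes. A real point with $\kappa\ne0$ comes from $\SU(2)$ if $\kappa<0$ and $|a|,|b|,|c|\le2$, and from $\SL_2(\R)$ otherwise.

\step1 By Theorem \ref{borel}, $Q$ is not constant. Hence $Q=P(f)$ for a polynomial $P$ in one variable and some $f\in\C[a,b,c]$ whose generic fibre is irreducible; moreover $f$ is unique up to $f\mapsto\alpha f+\beta$ (see \cite{AP}). As $w\in[F,F]$, we have $Q=2$ on the surface $\kappa=0$, so $f$ is constant there. Normalise $f$ so that this constant is $0$ and some coefficient of $f$ is $1$. By uniqueness, $f$ has real coefficients.

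We regard $f$ also as a function on $\X$. There is a finite set $\Sigma\subset\C$ outside of which $f:\X\to\C$ is smooth with irreducible fibres, $P\ne\pm2$ and $P'\ne0$. Put
$$W_r=\{(\rho_i)\in\X^r\mid f(\rho_1)=\cdots=f(\rho_r)\notin\Sigma\}.$$
It is smooth over $\C\setminus\Sigma$ with connected fibres, so it is smooth and irreducible. Properties (1) and (2) are clear.

\step2 We show that the values of $f$ on $\SU(2)^2$ and on $\SL_2(\R)^2$ have an interval in common. Write $f=\kappa^kg$, with $k\ge1$ and $g$ prime to $\kappa$. The points $(2\cos\alpha,2\cos\beta,2\cos(\alpha+\beta))$, $\alpha,\beta\in\R$, are Zariski dense in the surface $\kappa=0$. Choose one of them in $(-2,2)^3$ at which $g\ne0$ and $d\kappa\ne0$. On the side $\kappa<0$ of this point, $f$ takes all small values of one sign, and these are values on $\SU(2)^2$. If $k$ is even, $f$ takes all small values of the same sign on the side $\kappa>0$, as required. If $k$ is odd, choose a point $(2\cosh\alpha,2\cosh\beta,2\cosh(\alpha+\beta))$, $\alpha,\beta>0$, at which $g\ne0$ and $d\kappa\ne0$. Near it, $f$ takes all small values of both signs on points which come from $\SL_2(\R)$.

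\step3 Let $\X^r_{\R}$ be the real form of $\X^r$ described in (3). By Step 2, it meets $W_r$. The functions $f(\rho_l)$ are real on $\X^r_\R$, and their differentials are independent at each point of $W_r$. Therefore $W_r\cap\X^r_\R$ is a nonempty real analytic submanifold whose tangent spaces are real forms of those of $W_r$. As $W_r$ is irreducible, (3) follows.
\end{proof}

Near a point of $W_r$ in $\X^r$, we choose the $t_i$ and $e_i^\pm$ holomorphically. For $i\ne k$, the matrix units in these bases form a basis of $M_{ik}=\Hom(\C^2,\C^2)$. Let $E_+$ and $E_-$ be the units taking $e_k^+$ to $e_i^+$ and $e_k^-$ to $e_i^-$ respectively. For a cocycle $u_{ik}:F\to M_{ik}$, let $c_\pm$ be the coefficient of $E_\pm$ in $u_{ik}(w)$. Put $q=t_i/t_k$. Then $w$ acts on $E_\pm$ by $q^{\pm1}$, and on the other two units by $(t_it_k)^{\pm1}\ne1$. Hence $(q-1)Y_{ik}$ extends holomorphically across $q=1$, and
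\begin{equation}\label{residue}
(q-1)Y_{ik}=c_+E_+-c_-E_-\quad\mbox{on }\{q=1\}.
\end{equation}

\begin{prop}\label{key}
Let $U$ be an $\SL_2^r$-module. Then the following hold at generic points of $W_r$:
\begin{enumerate}
\item $D$ is injective on $U^-$.
\item $D$ is injective on $U_{ik}$ for all $i\ne k$.
\item For all $i\ne k$ there is a cocycle $u_{ik}:F\to M_{ik}$ with $c_+c_-\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $U$ is irreducible. The spaces $U^-$ and $U_{ik}$ form algebraic vector bundles on $W_r$, so it suffices to verify each condition at one point. Statement (1) holds at a generic diagonal point $(\rho,\ldots,\rho)$, by Lemma \ref{odd} for the diagonal copy of $\SL_2$.

\smallskip\noindent
$(2):$ Suppose that $U_{ik}\ne0$. Then $U=\bigotimes_l\Sym^{m_l}$, where $m_i$ and $m_k$ are odd and the other $m_l$ are even, and $U_{ik}$ is the sum of two weight lines. The element $n$ interchanges these lines, and $n^2$ acts trivially. So $U_{ik}$ contains a vector $v\ne0$ with $nv=-v$, and $(\sum h_l)v=0$. By Lemma \ref{odd}, $Dv\ne0$ at a generic diagonal point. Hence $D|_{U_{ik}}\ne0$ at generic points of $W_r$.

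By Lemma \ref{wall}\,(3), we can choose such a point with $\rho_i(F)\subset\SU(2)$ and $\rho_l(F)\subset\SL_2(\R)$ for $l\ne i$. The $\SU(2)$-module $\Sym^{m_i}$ is quaternionic, and the other factors are real $\SL_2(\R)$-modules. Thus there is an antilinear map $J:U\to U$ with $J^2=-1$ which commutes with the product of these real groups. In particular it commutes with each $D_x$. The common eigenvalue $t$ has absolute value $1$, so $t-t^{-1}$ is purely imaginary and $Jh_l=-h_lJ$ for all $l$. Therefore $J$ preserves $U_{ik}\cap\ker D$, and this space has even dimension. As it is a proper subspace of a plane, it is zero.

\smallskip\noindent
$(3):$ The coordinate functionals of $E_+$ and $E_-$ lie in $(M_{ik}^*)_{ik}$. By (2) for $M_{ik}^*$ and Lemma \ref{dual}\,(2), both $c_+$ and $c_-$ are nonzero linear functions of the cocycle.
\end{proof}

\section{Cocycles for groups of large rank}

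In this section we prove Theorem \ref{cocycle}. We begin with a special family of modules, to which the case of $\SL_{16}$ will be reduced.

\begin{prop}\label{adjoint}
Let $U$ be an odd irreducible $\SL_2^4$-module. Then $D$ is injective on $\fsl_8\otimes U$ for generic $\rho\in\Hom(F,\SL_8\times\SL_2^4)$.
\end{prop}

\begin{proof}
Suppose that $D$ is injective for no $\rho$. We label the factors acting on $U$ by $5,\ldots,8$, and the diagonal $2\times2$ blocks of $\SL_8$ by $1,\ldots,4$.

\step1 Choose $(p_1,\ldots,p_8)\in W_8$ at which Proposition \ref{key} holds for $U$ and for all $M_{ik}\otimes U$, $i<k\le4$. Fix cocycles $u_{ik}$ as in its part (3). Let $\sigma$ span the zero weight line of $U$. Then $D\sigma\ne0$, and for $i<k\le4$,
\begin{equation}\label{good}
c_+c_-\ne0,\quad\mbox{and }D(E_+\otimes\sigma),\ D(E_-\otimes\sigma)\mbox{ are linearly independent.}
\end{equation}
These conditions are open. We move $p_5,\ldots,p_8$ slightly, so that $t_5,\ldots,t_8$ become multiplicatively independent, and from now on we regard $U$ as a fixed $F$-module. Then $U^w=\C\sigma$.

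Below, for a regular $\rho:F\to\SL_N$, the space $K(\rho)$ refers to the module $\fsl_N\otimes U$. Its elements have the form $\psi\otimes\sigma$, where $\psi$ commutes with $\rho(w)$. By Lemma \ref{deform}\,(1), $K(\rho)\ne0$ for all regular $\rho:F\to\SL_8$. If $\rho$ is block diagonal, then so is $\psi$. Taking the trace of the $i$-th block in $D(\psi\otimes\sigma)=0$, we get $\tr(\psi_i)D\sigma=0$. Hence
\begin{equation}\label{traceless}
\mbox{every block $\psi_i$ of $\psi$ is traceless, and $\psi_i\otimes\sigma\in K(\rho_i)$.}
\end{equation}
In particular, a block of size two has the form $a_ih_i$ with $a_i\in\C$.

By Lemma \ref{wall}\,(1), for $i\le4$ we can choose a neighbourhood $N_i\subset\X$ of $p_i$ which is the product of a disc $\Delta\subset\C^*$ and a ball, the first coordinate being the eigenvalue $t(\rho)$ of $\rho(w)$. We use the same disc for all $i$, with $\Delta\cap\Delta^{-1}=\emptyset$. We take the $N_i$ so small that \eqref{good} holds on $N_i\times N_k$.

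\step2 For $\phi=\psi\otimes\sigma$, equation \eqref{E} involves only the $i$-th and $k$-th blocks of $\rho$ and $\psi$. If $(\rho_i,\rho_k)\in N_i\times N_k$, then after multiplication by $q-1$ it reads $a_iA_i+a_kA_k=0$, where
$$A_l=(q-1)\big(D([Y_{ik},h_l]\otimes\sigma)-B(u_{ik},h_l\otimes\sigma)\big),\qquad l=i,k.$$
By \eqref{residue}, the $A_l$ are holomorphic on $N_i\times N_k$, and on $\{q=1\}$ we have
$$A_k=-A_i=D\big((c_+E_++c_-E_-)\otimes\sigma\big)\ne0.$$
Choose a linear functional $\xi$ which does not vanish on this vector at $(p_i,p_k)$, and put $\Gamma_{ik}=-\xi(A_i)/\xi(A_k)$. After shrinking the neighbourhoods, $\Gamma_{ik}$ is holomorphic and nowhere zero on $N_i\times N_k$. It equals $1$ where $t(\rho_i)=t(\rho_k)$, and \eqref{E} implies that
\begin{equation}\label{ratio}
a_k=\Gamma_{ik}(\rho_i,\rho_k)\,a_i.
\end{equation}

Apply Lemma \ref{deform}\,(3) to a regular $\rho_1\oplus\cdots\oplus\rho_4$ with $\rho_i\in N_i$. The equations \eqref{ratio} have a nonzero solution, so $\Gamma_{13}\Gamma_{34}=\Gamma_{14}$. By continuity this holds on all of $N_1\times N_3\times N_4$. In particular, $\Gamma_{13}(p_1,\rho_3)=\Gamma_{14}(p_1,\rho_4)$ whenever $t(\rho_3)=t(\rho_4)$. So there is a holomorphic function $\Psi:\Delta\to\C^*$ such that
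\begin{equation}\label{Psi}
\Gamma_{13}(p_1,\rho_3)=\Psi(t(\rho_3)),\qquad
\Gamma_{34}(\rho_3,\rho_4)=\Psi(t(\rho_4))/\Psi(t(\rho_3)).
\end{equation}
By the formula for $h_l$, the expression $(t_l-t_l^{-1})A_l/(q-1)$ is the restriction of a regular function on the open subset $\{\tr\rho_i(w)\ne\tr\rho_k(w)\}$ of $\X^2$. Therefore there is a rational function $\Theta$ on $\X$ such that
\begin{equation}\label{rational}
\Psi(t(\rho))=\big(t(\rho)-t(\rho)^{-1}\big)\,\Theta(\rho)\quad\mbox{on }N_3.
\end{equation}

\step3 We have $\dim K(\tau)\le1$ for generic $\tau:F\to\SL_4$. Otherwise $\dim K(\tau)\ge2$ for all regular $\tau$. By Lemma \ref{deform}\,(3), equation \eqref{E} would then have two independent solutions in $K(\rho_1\oplus\rho_2)$, for $\rho_i\in N_i$ with $t(\rho_1)\ne t(\rho_2)$. This contradicts \eqref{traceless} and \eqref{ratio}.

Now fix such $\rho_1,\rho_2$ and let $\tau_0=\rho_1\oplus\rho_2$. For $\tau$ in a small neighbourhood $O$ of $\tau_0$ in $\Hom(F,\SL_4)$, we write the eigenvalues of $\tau(w)$ as
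$$\theta_1,\ \theta_2,\ \theta_3^{-1},\ \theta_4^{-1},\qquad\mbox{so that}\quad\theta_1\theta_2=\theta_3\theta_4.$$
Here the $\theta_\alpha\in\Delta$ are holomorphic in $\tau$, and at $\tau_0$ we have $\theta_1=\theta_3=t(\rho_1)$ and $\theta_2=\theta_4=t(\rho_2)$. We extend the eigenvectors holomorphically as well.

Let $\alpha\in\{1,2,3,4\}$ and $k\in\{3,4\}$, and let $i\in\{1,2\}$ have the parity of $\alpha$. For $(\tau,\rho_k)\in O\times N_k$, let $u^\alpha_k$ be the cocycle in $\Hom(\C^2,\C^4)=M_{1k}\oplus M_{2k}$ which agrees with $u_{ik}$ on the generators. Let $E^\alpha_k$ be the matrix unit which takes $e_k^+$ to the eigenvector for $\theta_\alpha$ if $\alpha\le2$, and $e_k^-$ to the eigenvector for $\theta_\alpha^{-1}$ if $\alpha\ge3$. At $\tau=\tau_0$, it is one of the units $E_\pm$ of $M_{ik}$. Hence, by \eqref{good} and continuity, we may shrink $O$ so that the following holds for all $\alpha$ and $k$:
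\begin{quote}
$(*)$ For each $\tau\in O$ there is $\rho_k\in N_k$ with $t(\rho_k)=\theta_\alpha$, such that $D(E^\alpha_k\otimes\sigma)\ne0$ and $E^\alpha_k$ has nonzero coefficient in $u^\alpha_k(w)$.
\end{quote}

\step4 Let $\tau\in O$ be such that $\dim K(\tau)\le1$ and the four numbers $\theta_\alpha$ are distinct. We show that
\begin{equation}\label{log}
\Psi(\theta_1)+\Psi(\theta_2)=\Psi(\theta_3)+\Psi(\theta_4).
\end{equation}
Fix $\alpha\ne\beta$. Choose $\rho_3$ for $\alpha$ and $\rho_4$ for $\beta$ as in $(*)$. Let $(\rho_3',\rho_4')$ tend to $(\rho_3,\rho_4)$ through points for which $\tau\oplus\rho_3'\oplus\rho_4'$ is regular. Apply Lemma \ref{deform}\,(3) to these three blocks and the cocycles $u_3^\alpha$, $u_4^\beta$ and $u_{34}$. Normalising the solutions and passing to a subsequence, we get a nonzero limit $\psi\otimes\sigma$, where $\psi$ has the blocks
$$\psi_0={\rm diag}(b_1,b_2,-b_3,-b_4),\qquad a_3h_3,\qquad a_4h_4.$$
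Here $\psi_0$ is written in the eigenbasis of $\tau(w)$. By \eqref{traceless}, it is traceless and $\psi_0\otimes\sigma\in K(\tau)$. By \eqref{ratio} and \eqref{Psi}, $a_3/\Psi(\theta_\alpha)=a_4/\Psi(\theta_\beta)$.

Consider \eqref{E} for $u_3^\alpha$. Exactly one eigenvalue $\chi$ of $w$ on $\Hom(\C^2,\C^4)$ tends to $1$, namely the one on $E_3^\alpha$. Multiply the equation by $\chi-1$ and pass to the limit. Since $[E_3^\alpha,\psi]=\pm(a_3-b_\alpha)E_3^\alpha$, it follows from $(*)$ that $a_3=b_\alpha$. In the same way $a_4=b_\beta$. In particular $\psi_0\ne0$, and $b_\alpha/\Psi(\theta_\alpha)=b_\beta/\Psi(\theta_\beta)$.

As $\dim K(\tau)\le1$, the matrix $\psi_0$ is, up to a scalar, independent of the pair $(\alpha,\beta)$. Hence $(b_1,\ldots,b_4)$ is a nonzero multiple of $(\Psi(\theta_1),\ldots,\Psi(\theta_4))$. Now $\tr\psi_0=0$ gives \eqref{log}.

\step5 By Theorem \ref{borel} for $\SL_4$ and Step 3, the points $\tau$ allowed in Step 4 contain a dense open subset of $O$, and \eqref{log} holds on a nonempty open subset of the hypersurface $\theta_1\theta_2=\theta_3\theta_4$. The vector field $\theta_1\partial/\partial\theta_1+\theta_3\partial/\partial\theta_3$ is tangent to this hypersurface, so $\theta_1\Psi'(\theta_1)=\theta_3\Psi'(\theta_3)$ there. As $\theta_1$ and $\theta_3$ vary independently, $\Psi(t)=\gamma\log t+\gamma'$ on $\Delta$ for some constants $\gamma,\gamma'$.

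The function $t$ on $N_3$ is nonconstant and algebraic over $\C(\X)$. By \eqref{rational}, $\Psi(t)$ is algebraic over $\C(\X)$ too. Since the logarithm is transcendental, $\gamma=0$. Then $\gamma'\ne0$, and \eqref{rational} shows that $t-t^{-1}$, and hence $t$, is a rational function on $\X$. Both $t$ and $t^{-1}$ are integral over $\C[\X]$, and $\X$ is smooth, so $t$ is a unit of $\C[\X]$. But every unit on $\SL_2\times\SL_2$ is constant. This contradiction completes the proof.
\end{proof}

\begin{prop}\label{sixteen}
Let $V$ be a nontrivial irreducible $\SL_{16}$-module. Then $D$ is injective on $V$ for generic $\rho\in\Hom(F,\SL_{16})$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{deform}\,(1), $K(\rho)\ne0$ for all regular $\rho$. Consider the block diagonal subgroups $H=\SL_2^8\subset H'=\SL_8\times\SL_2^4$. Let $V_1$ be the sum of all $H'$-submodules of $V$ of the form $\fsl_8\otimes U$ with $U$ odd, and let ${\rm pr}:V\to V_1$ be the $H'$-equivariant projection. Choose $p\in W_8$ at which Proposition \ref{key} holds for $V$, and cocycles $u_{i,i+1}$, $1\le i\le7$, as in its part (3).

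\step1 For regular $\rho\in\Hom(F,H')$, consider the linear system for $\phi$ consisting of the conditions $\phi\in K(\rho)$ and ${\rm pr}(\phi)=0$, and of the equations \eqref{E} for the four pairs of consecutive blocks of $H'$. In these we use the cocycles which agree with $u_{45},u_{56},u_{67},u_{78}$ on the generators. For generic $\rho$, the condition ${\rm pr}(\phi)=0$ follows from $D\phi=0$ by Proposition \ref{adjoint}, so the system has a nonzero solution by Lemma \ref{deform}\,(3). Its coefficients are regular functions of $\rho$. Hence it has a nonzero solution for every regular $\rho\in\Hom(F,H')$.

Now let $\rho\in\Hom(F,H)$ be regular. Apply Lemma \ref{curve} to this system along a curve in $\Hom(F,H')$ through $\rho$ with tangent $u_{12}+u_{23}+u_{34}$, and then apply Lemma \ref{deform}\,(2) to the eight blocks of $H$. We get a nonzero $\phi\in K(\rho)$ with ${\rm pr}(\phi)=0$ which satisfies \eqref{E} for all seven cocycles $u_{i,i+1}$.

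\step2 Let $\rho$ tend to $p$ through regular points of $\Hom(F,H)$, and let $\phi\ne0$ be a limit point of normalised solutions. Then $D_p\phi=0$, ${\rm pr}(\phi)=0$, and $\phi$ is fixed by the diagonal torus of $\SL_{16}$ for the basis $e_i^\pm$ at $p$. By \eqref{E} and \eqref{residue}, for each pair $(i,i+1)$ we have
$$D_p(c_+E_+\phi-c_-E_-\phi)=0.$$
The vectors $E_+\phi$ and $E_-\phi$ lie in the two different weight spaces which make up $V_{i,i+1}$. By Proposition \ref{key}\,(2), both vanish. A vector of weight zero which is killed by a root vector is fixed by the corresponding root subgroup $\SL_2$. The fourteen subgroups so obtained generate $L_8$ together with the diagonal torus. Therefore $\phi$ is fixed by $L_8$.

\step3 The vector $(\phi-n\phi)/2\in V^-$ is the component of $\phi$ in the sum of the odd $H$-submodules of $V$. So it is killed by $D_p$, and Proposition \ref{key}\,(1) gives $n\phi=\phi$. The $L_4$-fixed vectors of $\fsl_8$ are the multiples of $h=h_1+\cdots+h_4$. By Lemma \ref{spherical}, the $\fsl_8$-isotypic component of $\phi$ is therefore $h\otimes\eta$, where $\eta$ is a nonzero vector of the $\SL_2^4$-module $\Hom_{\SL_8}(\fsl_8,V)$. It has weight zero. As $n$ fixes $h\otimes\eta$ and takes $h$ to $-h$, it takes $\eta$ to $-\eta$. So $\eta$ lies in a sum of odd submodules, and $h\otimes\eta\in V_1$. This contradicts ${\rm pr}(\phi)=0$.
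\end{proof}

To pass to larger groups we need two more lemmas. For a cocycle $u:F\to M$, put $b(u)=(\sum_{j\in I_x}\eps_ju(s_j))_x\in M^2$. As $w\in[F,F]$, the coboundary $g\mapsto gY-Y$ is mapped by $b$ to $DY$. We call a module $M$ of a connected semisimple group {\it good} if, for some $\rho$, the operator $w-1$ is invertible on $M$ and
$$b(u)\ne D\big((w-1)^{-1}u(w)\big)\quad\mbox{for some cocycle }u.$$
This then holds for generic $\rho$. Subtracting a coboundary, we may arrange that $u(w)=0$ and $b(u)\ne0$.

\begin{lem}\label{goodmod}
For $m\ge16$, the $\SL_m$-modules $\C^m$, $\Lambda^2\C^m$, $\Sym^2\C^m$ and their duals are good.
\end{lem}

\begin{proof}
By \eqref{residue} and Proposition \ref{key}, for a suitable cocycle $u_{12}$ the vector $DY_{12}$ is unbounded near a generic point of $W_2$, while $b(u_{12})$ is bounded. So the $\SL_2^2$-module $M_{12}\cong\C^2\otimes\C^2$ is good. Hence so is the $\SL_4$-module $\C^4$.

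By Theorem \ref{borel}, $w-1$ is generically invertible on a module without the weight zero. Thus a module is good if its restriction to a connected semisimple subgroup has no zero weight and has a good direct summand. The restrictions of the three given modules to $\SL_4\times\SL_{m-4}$ have no zero weight. They contain $\C^4$ or $\C^4\otimes\C^{m-4}$, and these summands are good, as one sees on restricting to $\SL_4$. The duals are obtained by twisting with an automorphism of $\SL_m$.
\end{proof}

\begin{lem}\label{induct}
Let $S_0\subset S$ be connected semisimple groups with Lie algebras $\s_0\subset\s$. Suppose that $\s$ is generated by $\s_0$ and two non-isomorphic irreducible good $S_0$-submodules $M_1,M_2$. If $D$ is generically injective on every nontrivial irreducible $S_0$-module, then the same holds for $S$.
\end{lem}

\begin{proof}
Suppose that $V$ is a nontrivial irreducible $S$-module on which $D$ is never injective. For generic $\rho\in\Hom(F,S_0)$, we have $\ker D_\rho=V^{S_0}$, the operator $w-1$ is invertible on $M_1$ and $M_2$, and there are cocycles $u_i:F\to M_i$ with $u_i(w)=0$ and $b(u_i)\ne0$. Take a curve $\rho_z$ in $\Hom(F,S)$ with tangent $u_1+u_2$. By Lemma \ref{curve}, there is a holomorphic $\phi(z)\in\ker D_{\rho_z}$ with $\phi=\phi(0)\ne0$. Then $\phi\in V^{S_0}$, and \eqref{first} becomes
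$$D\phi'(0)+b(u_1)\phi+b(u_2)\phi=0.$$
Differentiating $\rho_z(w)\phi(z)=\phi(z)$, we see that $w$ fixes $\phi'(0)$. So $\phi'(0)$ has no component in the $M_i$-isotypic part of $V$. Projecting onto that part gives $b(u_i)\phi=0$. The $S_0$-equivariant map $M_i\to V$, $X\mapsto X\phi$, is thus not injective, and hence it is zero. So $\s$ annihilates $\phi$, a contradiction.
\end{proof}

\noindent{\it Proof of Theorem~\ref{cocycle}}. Now $d$ and $w\ne1$ are arbitrary. Surjectivity is an open condition, so it is enough to find one $\rho$.

\step1 Choose an injective homomorphism $\iota$ from $F$ into the commutator subgroup of a free group $F_2$ of rank two. Composing it with an inner automorphism, we may assume that $\iota(w)$ is cyclically reduced. If the assertion holds for $\iota(w)$ at $\rho$, then it holds for $w$ at $\rho\circ\iota$, since cocycles can be pulled back. So we may assume that $F$ and $w$ are as in \S\,3. By Lemma \ref{dual}\,(2), we have to show that $D$ is generically injective on the admissible module $V^*$.

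\step2 Let $S$ be simple of rank at least $16$, so that it is of classical type. We show that $D$ is generically injective on every nontrivial irreducible $S$-module. We may assume that $S$ is simply connected. The algebra $\fsl_{m+1}$ is generated by its $\SL_m$-submodules $\C^m$ and $(\C^m)^*$. Hence Proposition \ref{sixteen} and Lemmas \ref{goodmod} and \ref{induct} give the assertion for all $\SL_m$, $m\ge16$. In types $B_m$, $C_m$ and $D_m$, take the standard subgroup $S_0=\SL_m$. Then $\s$ is generated by the submodule $\C^m$, $\Sym^2\C^m$ or $\Lambda^2\C^m$ respectively, together with its dual. So the same two lemmas apply.

\step3 In general we may assume that $V^*$ is irreducible. Some simple factor $S_1$ of rank at least $16$ acts nontrivially on it. As $S_1$ is normal, the restriction of $V^*$ to $S_1$ is a sum of nontrivial irreducible modules. By Step 2, a generic $\rho:F\to S_1$ has the required property. \qed

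\section{Dense images of word maps}

In this section we prove Theorems \ref{dominance} and \ref{dense} and Corollaries \ref{affine} and \ref{free}. The passage from modules to groups is by successive approximation, as in \cite[\S\,2]{GKP1}.

\begin{lem}\label{lift}
Let $G$ be a group, and let $R=R_1\supset\cdots\supset R_m=\{e\}$ be normal subgroups with $[R,R_i]\subset R_{i+1}$. Let $g=(g_1,\ldots,g_d)\in G^d$, and let $F$ act on each $R_i/R_{i+1}$ by conjugation through $g$. If $u\mapsto u(w)$ maps $Z^1(F,R_i/R_{i+1})$ onto $R_i/R_{i+1}$ for all $i$, then $w(Rg_1,\ldots,Rg_d)=R\,w(g)$.
\end{lem}

\begin{proof}
Let $y\in Rw(g)$. Suppose that $g'\in R^dg$ satisfies $y\,w(g')^{-1}\in R_i$; for $i=1$ we can take $g'=g$. The tuples $g$ and $g'$ define the same action on $R_i/R_{i+1}$. For $a\in R_i^d$, the map $v\mapsto v(ag')v(g')^{-1}R_{i+1}$, $v\in F$, is the cocycle with values $a_kR_{i+1}$ on the generators. So we can choose $a$ such that $y\,w(ag')^{-1}\in R_{i+1}$. The lemma follows by induction.
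\end{proof}

\noindent{\it Proof of Theorem~\ref{dominance}}. Theorem \ref{cocycle} holds over every algebraically closed field of characteristic zero. Indeed, $S$ and $V$ are defined over $\Q$, and the assertion is that some minor of a matrix with entries in $\Q[S^d]$ is nonzero.

Let $S$ be a Levi subgroup and let $\rr$ be the Lie algebra of the radical $R$. Admissibility gives $\rr=[\s,\rr]$, so $R$ is unipotent. The quotients of its lower central series are admissible $S$-modules. By Theorem \ref{cocycle} and Lemma \ref{lift}, $w(G)\supset R\,w(\Omega)$ for a dense open subset $\Omega$ of $S^d$. By Theorem \ref{borel}, $w(\Omega)$ is dense in $S$. Hence $w(G)$ is dense in $RS=G$. \qed

\medskip
\noindent{\it Proof of Corollary~\ref{affine}}. The set $w(G)$ is constructible and dense, so it contains a dense open set $O$. For any $g\in G$, the sets $O$ and $gO^{-1}$ meet, and hence $g\in w(G)w(G)$. In the second assertion, Theorem \ref{dominance} applies if $V^S=0$. Otherwise $S\ltimes V$ has the nontrivial abelian quotient $V^S$, on which $w$ is trivial. \qed

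\medskip
For the remaining two proofs we note the real form of Theorem \ref{cocycle}. Let $V$ be an admissible real module of a connected semisimple Lie group $S$. The Zariski closure of the image of $S$ in $\GL(V\otimes\C)$ is a connected semisimple group for which $V\otimes\C$ is admissible. So $u\mapsto u(w)$ is surjective for some $\rho\in S^d$. The points where it is not surjective form a proper closed real analytic subset of $S^d$, which is nowhere dense and has measure zero.

\medskip
\noindent{\it Proof of Theorem~\ref{dense}}. As above $\rr=[\s,\rr]$, so $R$ is nilpotent. Let $\rr_i$ be the lower central series of $\rr$ and let $R_i=\exp(\rr_i)$. These are normal subgroups of $G$, not necessarily closed, with $[R,R_i]\subset R_{i+1}$. Each $\rr_i/\rr_{i+1}$ is an admissible $G/R$-module, and the exponential map induces an equivariant surjective homomorphism $\rr_i/\rr_{i+1}\to R_i/R_{i+1}$. Hence the hypothesis of Lemma \ref{lift} holds for all $g$ in a dense open subset $\Omega\subset G^d$ of full measure. This proves the first assertion.

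Now $R\,w(\Omega)\subset w(G)\subset\ol{w(\Omega)}$, so $\ol{w(G)}$ is invariant under translation by $R$. Its image under $\pi$ is therefore closed, and it contains $w(G/R)$ as a dense subset. Thus $\ol{w(G)}=\pi^{-1}(\ol{w(G/R)})$. \qed

\medskip
\noindent{\it Proof of Corollary~\ref{free}}. A $d$-tuple in $S\ltimes V$ is the same as a pair $(\rho,u)$ with $\rho\in S^d$ and $u\in Z^1(F,V_\rho)$. The value of $w$ on it has a fixed point in $V$ if and only if $u(w)\in(\rho(w)-1)V$. Since zero is a weight, every element of $S$ has the eigenvalue $1$ on $V$, so this subspace is proper. If $w\ne1$, then $u\mapsto u(w)$ is surjective for almost every $\rho$. Hence the value of $w$ has no fixed point for almost every $(\rho,u)$. As $F$ is countable, the assertion follows. \qed

\begin{rem}\label{central}
Theorem \ref{dominance} does not hold for all perfect groups, however large the rank is. This follows from a standard counting argument (cf.\ \cite{Is} for finite groups). Let $S$ be simple, with Killing form $(\ ,\ )$. Let $R$ be the unipotent group with Lie algebra $(\s\otimes\C^m)\oplus\Lambda^2\C^m$, where $\Lambda^2\C^m$ is central and $[X\otimes a,Y\otimes b]=(X,Y)\,a\wedge b$. Then $G=S\ltimes R$ is perfect, and $Z=\Lambda^2\C^m$ is central in $G$. For $w\in[F,F]$, the word map factors through $(G/Z)^d$. This variety has dimension $d(m+1)\dim S$, which is less than $\dim G$ for large $m$.
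\end{rem}

\begin{rem}\label{small}
By Proposition \ref{sixteen}, the type $A_{15}$ may be included in the definition of admissibility. For the remaining simple types, which are the exceptional ones and finitely many classical ones, the problem is left open. In particular, we do not know whether every nontrivial word is dominant on $\SL_2\ltimes\Sym^4$. The number $16$ arises because the proof of Proposition \ref{adjoint} needs a block of size $8$, and Lemma \ref{spherical} needs a group of twice that size.
\end{rem}

\end{document}
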